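\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\medskip\noindent{\it #1}.\ }
\begin{document}

\begin{center}
{\Large\bf Hitchin systems and finite morphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a moduli space of semistable bundles on a complex curve of genus $g\geq3$, for a simple structure group and any topological type, or for vector bundles with fixed determinant. We prove that a finite morphism from $M$ onto an arbitrary normal variety $Y$ ramifies along a divisor if and only if the tangent sheaf of $Y$ is big. The same holds for every normal projective variety whose class group has rank one and whose cotangent bundle is completely integrable in the manner of Hitchin. We also show, for all simple groups, that the rational curves of least degree through a very general regularly stable bundle are the Hecke curves, apart from rank two in genus three. For $g\geq4$ these results determine all normal images of $M$ whose tangent sheaf is not big. In particular, every surjective morphism between two such moduli spaces, for any two groups and any two curves of genus at least four, comes from an isomorphism of the curves and an isomorphism of the adjoint groups.
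\end{abstract}

\section{Introduction}

A Fano variety of Picard number one maps onto projective space, and hence onto everything that projective space covers. One expects it to have very few other images. Hwang and Ramanan [HR] tested this expectation on moduli of vector bundles. They showed that, for two curves of the same genus $g\geq4$, a surjective morphism ${\cal SU}^s_C(r,d)\to{\cal SU}^s_{C'}(r,d)$ is an isomorphism. Their proof uses the Hecke curves of the target and the duality of their tangent directions with the Hitchin discriminant. We ask what happens when the target is an arbitrary normal variety, about whose rational curves nothing is assumed, and when the structure group is arbitrary.

We work over $\C$. Let $C$ be a smooth projective curve of genus $g\geq3$. Take a connected reductive group whose adjoint group $G$ is simple. By a {\it moduli space of bundles} we mean the projective moduli space $M$ of semistable principal bundles for this reductive group, with fixed topological type and fixed associated bundle for the abelianization. This includes ${\cal SU}_C(r,d)$ for all $r\geq 2$ and $d$, and every component of the moduli space for an almost simple group. Extension of structure group gives a finite morphism $a:M\to N$ onto a component $N$ of the moduli space of $G$-bundles.

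An isomorphism $N\to N'$ is {\it standard} if it is induced by isomorphisms $C\to C'$ and $G\to G'$. The standard automorphisms of $N$ form a finite group $\Sigma$. Our results on moduli spaces are the following.

\stmt{Theorem 5.1} {\it Let $M$ and $M'$ be moduli spaces of bundles, for any two groups, on curves of genera $g,g'\geq4$. For every surjective morphism $f:M\to M'$ there is a standard isomorphism $\sigma:N\to N'$ with $a'\circ f=\sigma\circ a$.}

\stmt{Theorem 5.2} {\it Let $g\geq4$, and let $f:M\to Y$ be a surjective morphism onto a normal projective variety of positive dimension. If the tangent sheaf of $Y$ is not big, then the natural map $M\to N/\Sigma$ factors through $f$. In particular there are only finitely many such pairs $(Y,f)$ up to isomorphism.}

\medskip
The case of big tangent sheaf does occur, as $Y=\PP^n$ shows. Both theorems rest on a statement in which bundles do not appear. Call a variety {\it integrable} if its cotangent bundle has a Lagrangian fibration whose general fibres are abelian varieties up to codimension two (Definition 2.2).

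\stmt{Theorem 3.1} {\it Let $X$ be an integrable normal projective variety of class rank one, and let $f:X\to Y$ be a finite surjective morphism onto a normal projective variety. Then $f$ ramifies along a divisor if and only if $T_Y$ is big.}

\medskip
The tangent sheaf of an integrable variety is not big. So finite morphisms between integrable varieties of class rank one are unramified in codimension one. For projective moduli of vector bundles this gives the conclusion of [HR] also in genus three, a case left open there, and for unequal ranks and genera (Corollary 5.3).

Here is the idea of the proof. The Hamiltonians of $X$ are multivalued functions on $T^*Y$, and their symmetric functions are regular. Regular functions on $T^*Y$ are closed under the Poisson bracket. They therefore cut out translates of an abelian subvariety in each general Hitchin fibre. The assumption on the class group forces this subvariety to be a point or the whole fibre. In the first case $T_Y$ is big. In the second case $f$ induces isogenies of the fibres, which rules out ramification.

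To identify the unramified morphisms we use Hecke curves. Theorem 4.2 characterizes them by their degree, for every simple group. Theorem 4.4 then recovers the curve, the group and the bundle from them, without any case analysis of root systems.

\medskip
Several earlier results are close to ours. Debarre [De] and Hwang and Mok [HM] studied smooth images of abelian varieties. The idea of restricting morphisms by means of Hitchin fibres is from [HR]. Isomorphisms between moduli spaces for a fixed group were studied in [KP], [HR] and [BH]. Fringuelli [Fr] found the automorphism group for every almost simple group when $g\geq4$. Theorem 5.1 allows morphisms of any degree and different groups, and includes the twisted moduli spaces that [Fr] lists as a further problem. Theorem 4.2 is due to Sun [Su] for vector bundles, and we follow his use of the relative Harder--Narasimhan filtration. Symplectic and orthogonal bundles were treated in [CCL] and [CHH]. Hecke curves for the highest root of any group were used by Wang and Wen [WW] to prove stability of the tangent sheaf, and we need one of their vanishing theorems.

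We do not classify the images whose tangent sheaf is big. In particular we do not decide whether $\PP^n$ is the only smooth one when $g\geq4$.

\section{Integrable varieties}

An open subset is {\it large} if its complement has codimension at least two. A finite surjective morphism is {\it quasi-\'etale} if it is \'etale on a large open subset. A normal projective variety $X$ has {\it class rank one} if ${\rm Cl}(X)\otimes{\bf Q}\cong{\bf Q}$. Every prime divisor on $X$ then has an ample multiple. A surjective morphism $f$ from such an $X$ onto a normal projective variety $Y$ of positive dimension is finite. Moreover $Y$ has class rank one, because $f_*f^*$ is multiplication by $\deg f$.

For a normal projective variety $Y$ and a large smooth open subset $V$, put
$$\cS(Y)=\cO(T^*V)=\bigoplus_{m\geq0}H^0(V,\Sym^mT_V).$$
This Poisson algebra does not depend on $V$. The tangent sheaf $T_Y$ is {\it big} if $H^0(V,\Sym^mT_V(-H))\neq0$ for some $m>0$ and some ample divisor $H$. For smooth $Y$ this is bigness of the tautological line bundle on the projectivized cotangent bundle.

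\stmt{Lemma 2.1} {\it Let $Y$ have dimension $n$ and class rank one. The following are equivalent.

{\rm(a)} $\cS(Y)$ has transcendence degree $2n$.

{\rm(b)} A nonzero element of $\cS(Y)$ vanishes on $T^*V|_D$ for some prime divisor $D\subset V$.

{\rm(c)} $T_Y$ is big.}

\pf{Proof} The variety $T^*V|_D$ has dimension $2n-1$, so (a) implies (b). Given (b), take a nonzero homogeneous component of the element. A power of it gives (c), since a multiple of the closure of $D$ is ample.

Suppose that $0\neq s\in H^0(V,\Sym^mT_V(-H))$. Choose $j$ so that $jH$ is very ample and $T_Y(jH)$ is globally generated. For $t\in H^0(Y,jH)$ and $v\in H^0(Y,T_Y(jH))$, both $s^jt$ and $s^jv$ belong to $\cS(Y)$. Their ratios generate $\C(T^*V)$, which proves (a). $\Box$

\stmt{Definition 2.2} A normal projective variety $X$ of dimension $n>0$ is {\it integrable} if there are a large smooth open subset $U$ and a dominant morphism
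$$h=(h_1,\dots,h_n):T^*U\longrightarrow\C^n$$
with two properties. The $h_i$ Poisson commute, and each connected component of a general fibre is isomorphic to a large open subset $A^\circ$ of an abelian variety $A$.

\medskip
We record three consequences. First, $U$ can be replaced by any smaller large open subset. Second, the Hamiltonian vector fields of the $h_i$ trivialize the tangent bundle of $A^\circ$, and so extend to a basis of the invariant vector fields on $A$. Third, every element of $\cS(X)$ is constant on $A^\circ$. Thus $\cS(X)$ has transcendence degree $n$, and $T_X$ is not big; the proof that (c) implies (a) did not use the class group.

A normal quasi-\'etale cover of an integrable variety is integrable. Indeed, by purity of the branch locus, a connected finite \'etale cover of $A^\circ$ is a large open subset of an abelian variety.

\stmt{Lemma 2.3} {\it Let $A$ be an abelian variety, and let $L\subset\C(A)$ be a subfield containing $\C$ that is stable under the invariant vector fields. Then $L=\C(A/B)$ for a closed subgroup $B\subset A$.}

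\pf{Proof} Let $u=(u_1,\dots,u_k)$ generate $L$, and let $\xi_i$ be a basis of the invariant vector fields. There are rational expressions $P_{ij}$ with $\xi_iu_j=P_{ij}(u)$. Consider the dense open set on which $u$ is regular and the denominators of the $P_{ij}(u)$ do not vanish. If $b,b'$ lie in this set and $u(b)=u(b')$, then $t\mapsto u(b+t)$ and $t\mapsto u(b'+t)$ solve the same differential equations with the same initial value. Hence $u$ is invariant under translation by $b'-b$. Let $B$ be the group of all translations preserving $u$. We have shown that $u$ is generically injective on $A/B$, so it generates $\C(A/B)$. $\Box$

\medskip
We now state what we use about moduli spaces. Let $M$, $N$ and $G$ be as in the introduction, and let $\g$ be the Lie algebra of $G$. Let $\cB$ be the smooth irreducible stack of all $G$-bundles of the topological type of $N$. In statements about bundles, $U\subset N$ denotes the locus of stable bundles without nontrivial automorphisms. It is smooth and is also an open substack of $\cB$, so it carries a universal bundle. Its tangent space at $E$ is $H^1(C,\ad E)$.

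\stmt{Proposition 2.4} {\it Let $g\geq3$.

{\rm(i) ([BLS]; see [WW, Proposition 2.1 and the remark after it].)} The varieties $M$ and $N$ are normal and projective, of class rank one, with ample anticanonical class. The morphism $a$ is quasi-\'etale, and $U$ is large in both $N$ and $\cB$.

{\rm(ii) ([Hi], [Fa, Theorem II.6 and Section III].)} The components of the Hitchin map Poisson commute, and the components of its general fibre on the moduli space of $G$-Higgs bundles are abelian varieties of dimension $\dim N$. The subset $T^*U$ is large in that moduli space. Hence $N$ and $M$ are integrable.

{\rm(iii) ([WW, Theorem 1.3].)} For general $(E,x)\in U\times C$, one has $H^0(C,\ad E((g-1)x))=0$.}

\medskip
Smooth intersections of two quadrics of dimension at least three are further examples of integrable varieties of class rank one [BEHLV].

\section{Ramification and big tangent sheaves}

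\stmt{Theorem 3.1} {\it Let $X$ be an integrable normal projective variety of class rank one, and let $f:X\to Y$ be a finite surjective morphism onto a normal projective variety. Then $f$ ramifies along a divisor if and only if $T_Y$ is big.}

\medskip
Let $U$ and $h$ be as in Definition 2.2. After shrinking $U$, we may assume that $U=f^{-1}(V)$ for a large smooth open subset $V\subset Y$. The smooth variety $\cT=U\times_VT^*V$ has two morphisms
$$T^*U\stackrel{\mu}{\longleftarrow}\cT\stackrel{\nu}{\longrightarrow}T^*V.$$
The pull-back of covectors $\mu$ is birational, and the projection $\nu$ is finite. They make $\C(T^*U)$ a finite extension of $\C(T^*V)$. This inclusion respects Poisson brackets, because $f$ is generically \'etale. We need two lemmas.

\stmt{Lemma 3.2} {\it The $h_i$ are integral over $\cS(Y)$, and the transcendence degree of $\cS(Y)$ is $n$ or $2n$.}

\pf{Proof} The function $h_i\circ\mu$ is regular on $\cT$. Since $\nu$ is finite and $T^*V$ is normal, its characteristic polynomial over $\C(T^*V)$ has coefficients in $\cS(Y)$. This proves the first assertion.

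Let $L$ be the algebraic closure in $\C(T^*U)$ of the fraction field of $\cS(Y)$. It is finitely generated and contains the $h_i$. A derivation that maps $\cS(Y)$ into $L$ maps $L$ into itself. Applying this to each argument of the Poisson bracket in turn, we find that $\{L,L\}\subset L$. In particular $L$ is stable under the derivations $\{h_i,\cdot\}$.

Suppose that the transcendence degree of $L$ is $n+k$ with $0<k<n$. Choose $u\in L$ transcendental over $\C(h_1,\dots,h_n)$, and include it in a finite set of generators of $L$. On a component $A^\circ$ of a general fibre of $h$, these generators generate a subfield of $\C(A)$ of transcendence degree $k$. This subfield is stable under the invariant vector fields. By Lemma 2.3, the nonconstant function $u|_A$ is invariant under an abelian subvariety $B$ of dimension $n-k>0$.

Let $P$ be the polar divisor of $u$ on $T^*U$. For a general fibre, $P|_{A^\circ}$ extends to the polar divisor $P_A$ of $u|_A$. This divisor is effective and nonzero. It is not big, being pulled back from $A/B$.

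On the other hand,
$${\rm Pic}(T^*U)\otimes{\bf Q}={\rm Pic}(U)\otimes{\bf Q}\cong{\bf Q}.$$
A very ample line bundle on the quasi-projective variety $T^*U$ restricts to $A^\circ$ and extends to a big line bundle on $A$. It therefore generates the group above, and $P_A$ is a rational multiple of a big class. The multiple is positive because $P_A$ is effective and nonzero. So $P_A$ is big, a contradiction. $\Box$

\stmt{Lemma 3.3} {\it Suppose that $\cS(Y)$ has transcendence degree $n$, and let $s=(s_1,\dots,s_n):T^*V\to\C^n$ be given by algebraically independent elements of $\cS(Y)$. Then $\nu$ is \'etale at every point of a general fibre of $s\circ\nu$.}

\pf{Proof} By Lemma 3.2, the fields $\C(s_1,\dots,s_n)$ and $\C(h_1,\dots,h_n)$ have the same algebraic closure in $\C(T^*U)$. Hence the $s_i$ Poisson commute. Also, $\mu$ maps each component $\widetilde F$ of a general fibre of $s\circ\nu$ birationally to a component $A^\circ$ of a general fibre of $h$. We have
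$$\{s_i,\cdot\}=\sum_j\frac{\partial s_i}{\partial h_j}\{h_j,\cdot\},$$
and the matrix of coefficients is constant and invertible on $A^\circ$. So the $s_i$ also give a basis of the invariant vector fields on $A$.

Put $F=\nu(\widetilde F)$. It is a component of a general fibre of $s$. By generic smoothness, $s$ is smooth along $F$ and $s\circ\nu$ is smooth along $\widetilde F$. The Hamiltonian vector fields $\eta_i$ of the $s_i$ on $T^*V$ are therefore a basis of the tangent space of $F$ at every point. They preserve $\C(F)\subset\C(A)$. By Lemma 2.3, $\C(F)=\C(A/B)$ for a finite subgroup $B$.

A rational map from a smooth variety to an abelian variety is a morphism. Thus there is a commutative diagram
$$\begin{array}{ccc}\widetilde F&\longrightarrow&A\\ \downarrow&&\downarrow\\ F&\longrightarrow&A/B\end{array}$$
whose horizontal arrows are birational morphisms. The lower arrow sends the $\eta_i$ to a basis of invariant vector fields, so it is \'etale. The left arrow is finite. It follows that the upper arrow is quasi-finite, and so it is an open immersion by Zariski's main theorem. The right arrow is \'etale. Therefore $\widetilde F\to F$ is \'etale. Since $s$ and $s\circ\nu$ are smooth along these fibres, $\nu$ is \'etale along $\widetilde F$. $\Box$

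\pf{Proof of Theorem 3.1} If $f$ is quasi-\'etale, then $\cS(Y)\subset\cS(X)$. So $\cS(Y)$ has transcendence degree at most $n$, and $T_Y$ is not big.

Conversely, let $f$ ramify along a prime divisor $R\subset U$, and put $D=f(R)$. Assume that $T_Y$ is not big. By Lemmas 2.1 and 3.2, we are in the situation of Lemma 3.3. The morphism $\nu$ ramifies at every point of $\cT|_R$, so this divisor misses the general fibre of $s\circ\nu$. Its image under $\nu$ is $T^*V|_D$. Hence a nonzero polynomial in $s_1,\dots,s_n$ vanishes on $T^*V|_D$. Lemma 2.1 now shows that $T_Y$ is big, a contradiction. $\Box$

\section{Hecke curves for a simple group}

We return to the moduli space $N$ of $G$-bundles, with $g\geq3$. Let $h_G$ and $h^\vee$ be the Coxeter number and the dual Coxeter number of $G$, so that $h_G\geq h^\vee$. Let ${\bf O}\subset\g$ be the orbit of a highest root vector. It spans $\g$, and $(\ad e)^3=0$ for $e\in{\bf O}$. Its projectivization is the unique closed orbit in $\PP\g$ and has dimension $2h^\vee-3$ [Wa]. Every other orbit in $\PP\g$ has larger dimension.

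Fix a $G$-bundle $E$, a point $x\in C$, a local parameter $z$ at $x$, and a formal trivialization of $E$ at $x$. The modifications of $E$ at $x$ are parametrized by the affine Grassmannian $G((z))/G[[z]]$. Write $\Gr_x(E)$ for its neutral component, and $o$ for the point given by $E$. The Picard group of $\Gr_x(E)$ is generated by a very ample line bundle $\cO(1)$. The anticanonical bundle of $\cB$ pulls back to $\cO(2h^\vee)$ [KNR].

For $e\in{\bf O}$, the closure of
$$t\longmapsto\exp(te/z)\cdot o$$
is a line for $\cO(1)$. It is an orbit of a root subgroup of type $A_1$ in $G((z))$, and it depends only on $[e]\in\PP(\ad E)_x$. The resulting map $t\mapsto E_t$ from $\PP^1$ to $\cB$, taken up to reparametrization fixing $0$, is a {\it Hecke curve at $x$} through $E$. Its anticanonical degree is $2h^\vee$. The bundles $E_t$ are identified with $E$ outside $x$, and
\begin{equation}\label{lattice}
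\ad E_t\subset\ad E(2x)\qquad\mbox{for all }t\in\PP^1,
\end{equation}
because $(\ad e)^3=0$. The tangent vector at $t=0$ is $\iota_x(e)$, where
$$\iota_x:(\ad E)_x\longrightarrow H^1(C,\ad E)$$
sends $v$ to the class of the polar part $v/z$. For $E\in U$, the kernel of $\iota_x$ is $H^0(C,\ad E(x))$.

The pairs $(x,[e])$ form a bundle $\cK_E\to C$ with fibre $\PP{\bf O}$. A Hecke curve contained in $U$ determines its pair $(x,[e])$. To see this, consider the corresponding bundle on $C\times\PP^1$. It is nontrivial on $\{x\}\times\PP^1$ and trivial on the other fibres. Outside $x$, its identification with the constant family is fixed by the condition at $t=0$.

\stmt{Lemma 4.1} {\it Let $U_0\subset U$ be a large open subset. A general Hecke curve through a general point of $U$ is contained in $U_0$.}

\pf{Proof} This is the usual dimension count; compare [WW, Section 4]. Let ${\cal P}$ be the stack of quadruples $(E,x,\ell,E_1)$, where $\ell\subset\Gr_x(E)$ is one of the lines above and $E_1\in\ell$. The map ${\cal P}\to\cB$ given by $E$ is smooth. Since $\ell$ is homogeneous under a subgroup of $G((z))$, it is also one of these lines for $E_1$. Exchanging $E$ and $E_1$ is thus an involution of ${\cal P}$, and the map given by $E_1$ is smooth too. So the condition $E_1\notin U_0$ has codimension at least two in ${\cal P}$. Forgetting $E_1$ is a $\PP^1$-bundle, under which this locus has proper closed image. $\Box$

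\stmt{Theorem 4.2} {\it Let $g\geq3$, and exclude the case $g=3$, $G={\rm PGL}_2$. Let $E\in U$ be very general, and let $\varphi:\PP^1\to U$ be nonconstant with $\varphi(0)=E$. Then $\deg\varphi^*T_U\geq2h^\vee$, with equality exactly when $\varphi$ is a Hecke curve.}

\pf{Proof} We use two consequences of generic smoothness, each valid outside a countable union of proper closed subsets of $U$. First, $\varphi^*T_U$ is globally generated. Second, for every reduction $E_P$ of $E$ to a parabolic subgroup, the map $H^1(\ad E_P)\to H^1(\ad E)$ is surjective; that is,
\begin{equation}\label{par}
H^1(C,\ad E/\ad E_P)=0.
\end{equation}
The second property then holds for $\varphi(t)$ for all but countably many $t$.

Let $\cE$ be the bundle on $C\times\PP^1$ given by $\varphi$. Since $\varphi^*T_U$ is the first direct image of $\ad\cE$ on $\PP^1$, Riemann--Roch gives
$$\deg\varphi^*T_U=-\ch_2(\ad\cE).$$

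{\it Case 1: $\ad\cE$ is nontrivial on a general fibre $\{x\}\times\PP^1$.}
Let $\cF_j\subset\ad\cE$ be the saturated subsheaf which on a general fibre is the sum of the summands of degree at least $j$. By Grothendieck's splitting theorem, $\cF_0$ is generically a bundle of proper parabolic subalgebras. Under the Killing form, $\cF_j^\perp=\cF_{1-j}$. The quotient $\cQ_j=\cF_j/\cF_{j+1}$ is torsion free. Let $r_j$ be its rank and $d_j$ its degree on a general curve $C\times\{t\}$. Then $r_{-j}=r_j$ and $d_{-j}=-d_j$.

Twist $\cQ_j$ by $\cO_{\PP^1}(-j-1)$. Its direct image on $C$ is then zero, and its first direct image is torsion. By Riemann--Roch,
$$\ch_2(\cQ_j)-jd_j=\chi(\cQ_j(-j-1))\leq0.$$
Summing over $j$, we obtain
$$\deg\varphi^*T_U\geq2\sum_{j>0}j\,d_{-j}.$$

For very general $t$, the sheaf $\cF_0$ defines a reduction of $\varphi(t)$ to a proper parabolic subgroup $P$, and (\ref{par}) holds for it. For $j\geq1$, the restriction of $\ad\cE/\cF_{1-j}$ to $C\times\{t\}$ is a quotient of the restriction of $\ad\cE/\cF_0$. So it has no $H^1$, and
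$$\sum_{i\geq j}d_{-i}\geq(g-1)\sum_{i\geq j}r_i.$$
Adding these inequalities gives
$$\deg\varphi^*T_U\geq2(g-1)\sum_{i>0}i\,r_i\geq2(g-1)\dim G/P.$$
Each simple root is joined to the highest root by an increasing chain of $h_G-1$ positive roots. Hence $\dim G/P\geq h_G-1$. Finally $2(g-1)(h_G-1)>2h^\vee$ unless $g=3$ and $h_G=2$, which we excluded.

\smallskip
{\it Case 2: $\ad\cE$ is trivial on a general fibre.}
As $G$ is adjoint, $\cE$ is trivial on such a fibre. Let $x_1,\dots,x_k$ be the points with nontrivial fibre. Away from them, $\cE$ is identified with the constant family $E$. This gives nonconstant maps $\psi_i:\PP^1\to\Gr_{x_i}(E)$ with $\psi_i(0)=o$, and
$$\deg\varphi^*T_U=2h^\vee\sum_i\deg\psi_i^*\cO(1)\geq2h^\vee.$$
If equality holds, then $k=1$ and $\psi_1$ is an isomorphism onto a line $\ell$ through $o$.

It remains to identify $\ell$. The space of maps $(\PP^1,0)\to(U,E)$ has dimension $h^0(\varphi^*T_U(-1))=2h^\vee$ at $\varphi$. We can deform $\varphi$ by moving $x_1$, by moving $\ell$ under $G[[z]]$, and by the two-dimensional group of reparametrizations. The deformed map determines both the point of $C$ and the map to the Grassmannian, as explained before Lemma 4.1. Therefore the $G[[z]]$-orbit of $\ell$ has dimension at most $2h^\vee-3$.

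The tangent direction of $\ell$ at $o$ has the form
$$[e_mz^{-m}+\dots+e_1z^{-1}]\in\PP\bigl(\g((z))/\g[[z]]\bigr),\qquad e_m\neq0.$$
Its orbit maps onto the $G$-orbit of $[e_m]$. The dimension bound forces $e_m\in{\bf O}$, and forces this map to have finite fibres. If $m\geq2$, the elements of $\exp(z\g)$ fix $e_m$ and change $e_{m-1}$ by arbitrary elements of $[\g,e_m]$, so the fibres are infinite. Hence $m=1$. A line is determined by its tangent direction at a point, so $\varphi$ is a Hecke curve. $\Box$

\medskip
The excluded case is a real exception; see [Li]. The next lemma says that there is no nonconstant information in a fibre of the bundle that survives all Hecke modifications at other points.

\stmt{Lemma 4.3} {\it Let $W^\circ\to U$ be \'etale, with $W^\circ$ irreducible. Fix $x\in C$, and let $\cE_x\to W^\circ$ be the principal $G$-bundle given by the fibres at $x$. Germs of Hecke curves at points $y\neq x$ lift canonically to $\cE_x$. Let $m$ be a $G$-equivariant rational map from $\cE_x$ to a $G$-variety. If $m$ is constant along the general such lift, then $m$ is constant and its value is fixed by $G$.}

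\pf{Proof} The tangent space of $\cE_x$ at a point above $E$ is $H^1(C,\ad E(-x))$. Its dual is $H^0(C,\ad E\otimes K_C(x))$. A section $\theta$ pairs with the lifted Hecke curve given by $(y,e)$ through the Killing product of $\theta(y)$ and $e$. If these products vanish for general $(y,e)$, then $\theta=0$, since ${\bf O}$ spans $\g$. So the tangent vectors of the lifts span, and $dm=0$. Equivariance gives the last assertion. $\Box$

\medskip
The proof also shows that the tangent vectors of general Hecke curves span $T_EU$.

\stmt{Theorem 4.4} {\it Let $N$ and $N'$ be components of the moduli spaces for adjoint simple groups $G$ and $G'$, on curves $C$ and $C'$ of genera at least four. Let $W$ be a normal projective variety with quasi-\'etale morphisms $p:W\to N$ and $p':W\to N'$. Then $p'=\sigma\circ p$ for a standard isomorphism $\sigma$.}

\pf{Proof} Put $W^\circ=p^{-1}(U)\cap p'^{-1}(U')$. This is a large open subset, on which both maps are \'etale by purity. Let $\cE$ on $C\times W^\circ$ and $\cE'$ on $C'\times W^\circ$ be the universal bundles. For $w\in W^\circ$ write $E=p(w)$ and $E'=p'(w)$.

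\smallskip
{\it Step 1: the curves.}
Let $w$ be very general. By Lemma 4.1, a general Hecke curve through $E$ avoids $p(W\setminus W^\circ)$. Since $\PP^1$ is simply connected, it has a unique lift to $W^\circ$ through $w$. The image of this lift in $U'$ has anticanonical degree $2h^\vee$. Theorem 4.2, applied in both directions, shows that the dual Coxeter numbers agree and that the image is a Hecke curve.

The condition that two Hecke curves have the same lift is constructible. We thus obtain birational maps $\cK_E\dashrightarrow\cK_{E'}$ depending algebraically on $w$. The fibres of $\cK_E\to C$ and $\cK_{E'}\to C'$ are rational, so these maps cover isomorphisms $C\to C'$. There are finitely many such isomorphisms, so the same one occurs for general $w$. We use it to identify $C'$ with $C$. A general lifted Hecke curve at $x$ for $p$ is now a lifted Hecke curve at $x$ for $p'$.

\smallskip
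{\it Step 2: a rational isomorphism of adjoint bundles.}
As $g\geq4$, Proposition 2.4(iii) and semicontinuity give
\begin{equation}\label{van}
H^0(C,\ad E(x+2y))=H^0(C,\ad E'(x+2y))=0
\end{equation}
for general $(w,x,y)$. In particular $\iota_x$ and $\iota'_x$ embed $(\ad E)_x$ and $(\ad E')_x$ in $T_wW$. Each image is spanned by the tangent vectors of Hecke curves at $x$, so the images agree. Hence $\alpha=(\iota'_x)^{-1}\iota_x$ defines a rational isomorphism of vector bundles
$$\alpha:\ad\cE\dashrightarrow\ad\cE'\qquad\mbox{on }C\times W^\circ.$$

Let $\ell$ be a general lifted Hecke curve at a general point $y$. On $(C\setminus\{y\})\times\ell$, both bundles are constant families. We claim that $\alpha$ is constant along $\ell$ in these identifications. For general $x$, formulas (\ref{lattice}) and (\ref{van}) show that $\iota_x$ and $\iota'_x$ are injective at {\it every} point of $\ell$. Their images are subbundles of the pull-back of $T_W$ to $\ell$. They agree generically, and so everywhere. On $\{x\}\times\ell$, the map $\alpha$ is therefore an isomorphism of trivial bundles on $\PP^1$. It is constant, as claimed.

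\smallskip
{\it Step 3: the Lie bracket.}
Fix a general $x$. Transport the bracket of $(\ad E')_x$ by $\alpha$, and express it in a frame of $E_x$. This gives a $G$-equivariant rational map
$$\cE_x\dashrightarrow{\rm Hom}(\Lambda^2\g,\g).$$
By Step 2 and Lemma 4.3, it is constant and its value is $G$-invariant. The adjoint representation of a simple Lie algebra occurs exactly once in its exterior square. So the value is $c(x)$ times the bracket of $\g$, for a nonzero rational function $c$ on $C$. Replace $\alpha$ by $\alpha/c$. Now $\alpha$ is a rational isomorphism of Lie algebra bundles, and it is still constant along Hecke curves in the sense of Step 2. It preserves the Killing forms, so its determinant has no zeros or poles.

\smallskip
{\it Step 4: there are no poles.}
Near a general $w$, the poles of $\alpha|_{C\times\{w\}}$ are holomorphic functions of $w$ with values in $C$. By Step 2 they are constant along general Hecke curves. The tangent vectors of these curves span $T_wW$, so the poles do not depend on $w$.

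Suppose that $x_0$ is such a pole, of order $k>0$ for general $w$. The leading coefficient
$$(z^k\alpha)(x_0):(\ad E)_{x_0}\longrightarrow(\ad E')_{x_0}$$
is nonzero. It is not invertible, because $\det\alpha$ is regular. Its kernel gives a $G$-equivariant rational map from $\cE_{x_0}$ to a Grassmannian of nonzero proper subspaces of $\g$. By Step 2 and Lemma 4.3, this map is constant and its value is an ideal of $\g$. This contradicts simplicity.

So for general $w$, the map $\alpha$ is an isomorphism of Lie algebra bundles $\ad E\to\ad E'$ on all of $C$. Since the groups are adjoint and $C$ is connected, $E'\cong\rho_*E$ for an isomorphism $\rho:G\to G'$. Up to inner automorphisms there are finitely many $\rho$, so one of them works on a dense subset of $W$. It defines the required $\sigma$. $\Box$

\section{Applications}

\stmt{Theorem 5.1} {\it Let $M$ and $M'$ be moduli spaces of bundles, for any two groups, on curves of genera $g,g'\geq4$. For every surjective morphism $f:M\to M'$ there is a standard isomorphism $\sigma:N\to N'$ with $a'\circ f=\sigma\circ a$.}

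\pf{Proof} By Proposition 2.4, both spaces are integrable and have class rank one. So $f$ is finite and $T_{M'}$ is not big. By Theorem 3.1, $f$ is quasi-\'etale. Apply Theorem 4.4 with $W=M$, $p=a$ and $p'=a'\circ f$. $\Box$

\medskip
In particular $\deg f=\deg a/\deg a'$, and every nonconstant self-map of $M$ is an automorphism.

\stmt{Theorem 5.2} {\it Let $g\geq4$, and let $f:M\to Y$ be a surjective morphism onto a normal projective variety of positive dimension. If the tangent sheaf of $Y$ is not big, then the natural map $M\to N/\Sigma$ factors through $f$. In particular there are only finitely many such pairs $(Y,f)$ up to isomorphism.}

\pf{Proof} By Theorem 3.1, $f$ is quasi-\'etale. Let $W\to Y$ be its normal Galois closure, with group $\Gamma$. This is again quasi-\'etale, and so is the composite $p:W\to M\to N$. For $\gamma\in\Gamma$, Theorem 4.4 gives $p\circ\gamma=\sigma\circ p$ with $\sigma\in\Sigma$. Thus $W\to N/\Sigma$ is $\Gamma$-invariant and descends to $Y=W/\Gamma$. This is the desired factorization. The pair $(Y,f)$ is determined by an intermediate field of the finite extension $\C(M)/\C(N/\Sigma)$, and there are finitely many of these. $\Box$

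\medskip
The last two consequences use only Theorem 3.1, and so they hold in genus three as well.

\stmt{Corollary 5.3} {\it Let $M$ be a moduli space of bundles on a curve of genus at least three, and let $C'$ have genus at least three. Every surjective morphism $M\to{\cal SU}_{C'}(r,d)$ with $r\geq2$ is an isomorphism.}

\pf{Proof} The target is integrable, so the morphism is quasi-\'etale. By purity it is \'etale over the stable locus, which is smooth and simply connected [DU]. It is therefore finite and birational, and its target is normal. $\Box$

\stmt{Corollary 5.4} {\it Let $X$ be a moduli space of bundles on a curve of genus at least three, or a smooth intersection of two quadrics of dimension at least three. Let $f:X\to Y$ be a surjective morphism onto a smooth projective variety of positive dimension. Then either $f$ is an isomorphism or $T_Y$ is big.}

\pf{Proof} If $T_Y$ is not big, then $f$ is \'etale by Theorem 3.1 and purity. Since $-K_X=f^*(-K_Y)$ is ample, $Y$ is a Fano manifold and hence simply connected. $\Box$

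\stmt{Remark 5.5} Bigness of the tangent bundle is a strong restriction. It fails for smooth hypersurfaces of degree at least three and dimension at least two [HLS]. Among Fano manifolds of Picard number one and dimension at least two that contain a rational curve with trivial normal bundle, it holds only for the quintic del Pezzo threefold [HL]. Still, in Corollary 5.4 the second alternative cannot be replaced by $Y\cong\PP^n$. A smooth intersection of two quadrics is a double cover of a smooth quadric.

\bigskip
\noindent{\bf References}

\medskip
\begingroup\parindent0pt\parskip3pt

[BEHLV] Beauville, A., Etesse, A., H\"oring, A., Liu, J. and Voisin, C.: Symmetric tensors on the intersection of two quadrics and Lagrangian fibration. Moduli {\bf 1} (2024)

[BH] Biswas, I. and Hoffmann, N.: A Torelli theorem for moduli spaces of principal bundles over a curve. Ann. Inst. Fourier {\bf 62} (2012) 87--106

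[BLS] Beauville, A., Laszlo, Y. and Sorger, C.: The Picard group of the moduli of $G$-bundles on a curve. Compositio Math. {\bf 112} (1998) 183--216

[CCL] Choe, I., Chung, K. and Lee, S.: Minimal rational curves on the moduli spaces of symplectic and orthogonal bundles. J. London Math. Soc. {\bf 105} (2022) 543--564

[CHH] Choe, I., Hitching, G. H. and Hong, J.: Simplicity of tangent bundles on the moduli spaces of symplectic and orthogonal bundles over a curve. arXiv:2211.02439

[De] Debarre, O.: Images lisses d'une vari\'et\'e ab\'elienne simple. C. R. Acad. Sci. Paris {\bf 309} (1989) 119--122

[DU] Daskalopoulos, G. and Uhlenbeck, K.: An application of transversality to the topology of the moduli space of stable bundles. Topology {\bf 34} (1995) 203--215

[Fa] Faltings, G.: Stable $G$-bundles and projective connections. J. Algebraic Geom. {\bf 2} (1993) 507--568

[Fr] Fringuelli, R.: Automorphisms of moduli spaces of principal bundles over a smooth curve. arXiv:2112.08750

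[Hi] Hitchin, N. J.: Stable bundles and integrable systems. Duke Math. J. {\bf 54} (1987) 91--114

[HL] H\"oring, A. and Liu, J.: Fano manifolds with big tangent bundle: a characterisation of $V_5$. Collect. Math. {\bf 74} (2023) 639--686

[HLS] H\"oring, A., Liu, J. and Shao, F.: Examples of Fano manifolds with non-pseudoeffective tangent bundle. J. London Math. Soc. {\bf 106} (2022) 27--59

[HM] Hwang, J.-M. and Mok, N.: Projective manifolds dominated by abelian varieties. Math. Z. {\bf 238} (2001) 89--100

[HR] Hwang, J.-M. and Ramanan, S.: Hecke curves and Hitchin discriminant. Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004) 801--817

[KNR] Kumar, S., Narasimhan, M. S. and Ramanathan, A.: Infinite Grassmannians and moduli spaces of $G$-bundles. Math. Ann. {\bf 300} (1994) 41--75

[KP] Kouvidakis, A. and Pantev, T.: The automorphism group of the moduli space of semi stable vector bundles. Math. Ann. {\bf 302} (1995) 225--268

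[Li] Liu, M.: Remarks on minimal rational curves on moduli spaces of stable bundles. arXiv:1505.00629

[Su] Sun, X.: Minimal rational curves on moduli spaces of stable bundles. Math. Ann. {\bf 331} (2005) 925--937

[Wa] Wang, W.: Dimension of a minimal nilpotent orbit. Proc. Amer. Math. Soc. {\bf 127} (1999) 935--936

[WW] Wang, J. and Wen, X.: Stability of representation cohomology sheaves on moduli spaces of bundles. arXiv:2610.01481

\endgroup
\end{document}
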